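\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pp}{\partial}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Location and uniqueness of standing waves]{Location and uniqueness of positive standing waves without energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all positive solutions of
$$\ve^{2s}(-\Delta)^su+V(x)u=u^p\quad\hbox{in }\R^N,$$
for $0<s\le1$ and subcritical $p$, with no assumption on their energy, Morse index or profile. Every set on which they concentrate as $\ve\to0$ satisfies a viscosity form of the Ambrosetti--Malchiodi--Ni stationarity condition. For a potential that increases to its limit at infinity at a power rate, the set of solutions is compact. In a star-shaped well every solution is a single spike when $\ve$ is small, so uniqueness reduces to uniqueness for the limit equation. We also prove that the Dirichlet problem for $-\ve^2\Delta u+u=u^p$ in an arbitrary bounded convex domain of $\R^N$ has exactly one positive solution for small $\ve$. This is the singularly perturbed case of the uniqueness conjecture for convex domains.
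\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge1$ and $0<s\le1$. The standing waves $\psi=e^{iEt}u(x)$ of
$$i\psi_t=\ve^{2s}(-\Delta)^s\psi+(V(x)-E)\psi-|\psi|^{p-1}\psi$$
with a positive profile correspond to the solutions of
\begin{equation}\label{P}
\ve^{2s}(-\Delta)^su+V(x)u=u^p,\qquad u>0,\quad u\in H^{2s}(\R^N)\cap L^\infty(\R^N).
\end{equation}
Throughout the paper we suppose that
$$
\|V\|_{C^{1,\alpha}(\R^N)}<\infty,\qquad \inf V>0,\qquad p>1,\qquad \theta:=\frac{p+1}{p-1}-\frac N{2s}>0 .
$$
The last condition says that $p$ is subcritical. For $\mu>0$ the limit equation
\begin{equation}\label{lim}
(-\Delta)^sU+\mu U=U^p
\end{equation}
has a radial ground state $w_\mu\in H^{2s}(\R^N)$. It is nondegenerate: the $L^2$ kernel of the linearized operator is spanned by the functions $\pp_jw_\mu$, see \cite{Kw,FLS}.

Many solutions of \eqref{P} have been constructed for small $\ve$. Spikes modelled on $w_\mu$ go back to Floer and Weinstein \cite{FW} and Oh \cite{Oh} for $s=1$. D\'avila, del Pino and Wei \cite{DPW} built single spikes, multiple spikes and clusters for $s<1$, and raised the question of concentration on sets of higher dimension. For $s=1$ there are solutions concentrating on spheres, curves and general submanifolds \cite{AMN,DKW,MSY}.

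Our subject is the converse question: where can a positive solution concentrate, and when are the constructed solutions the only ones? The answers we know of assume that the solutions consist of boundedly many spikes, or have a prescribed profile, or that the problem is symmetric. The examples above show that a bound on the number of spikes is a real restriction. We make none of these assumptions.

Let $u_n$ be any solutions of \eqref{P} with $\ve=\ve_n\to0$. Their \emph{concentration set} $\KK$ is the complement of the set of points near which $u_n\to0$ uniformly. Our first result bounds the curvature of this closed set.

\begin{teo}\label{T1}
Let $x_0\in\KK$ and $|\nu|=1$. If the open ball $B_R(x_0+R\nu)$ does not meet $\KK$ in a neighbourhood of $x_0$, then
$$\pp_\nu V(x_0)\le \frac{2s}R\,V(x_0).$$
\end{teo}

\begin{corollary}\label{C1}
Isolated points of $\KK$ are critical points of $V$. If $\KK$ is a $k$-dimensional $C^2$ submanifold near $x_0$, with second fundamental form $\mathrm{II}$, then at $x_0$
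\begin{equation}\label{amn}
\nabla^\perp V=2sV\sum_{i=1}^ka_i\,\mathrm{II}(\tau_i,\tau_i),\qquad a_i\ge0,\quad \sum_{i=1}^k a_i\le1,
\end{equation}
for some orthonormal basis $\tau_1,\dots,\tau_k$ of the tangent space.
\end{corollary}

For spike solutions the first assertion is due to Wang \cite{Wa} if $s=1$, and to Fall, Mahmoudi and Valdinoci \cite{FMV} if $s<1$. The Ambrosetti--Malchiodi--Ni condition, that $\KK$ be stationary for $\int_\KK V^{\theta+k/2s}$, is \eqref{amn} with all $a_i=(k+2s\theta)^{-1}$. On the spheres of \cite{AMN} one has $R\,\pp_\nu V/V=2(N-1)/(N-1+2\theta)$. Hence, for $s=1$ and $N\ge3$, the constant in Theorem \ref{T1} is the best one that is independent of $p$.

Next we consider potentials that increase towards a limit:
\begin{equation}\label{Vinf}
V(x)\to V_\infty,\qquad c|x|^{-\gamma}\le x\cdot\nabla V(x)\le|x||\nabla V(x)|\le C|x|^{-\gamma}\quad\hbox{as }|x|\to\infty .
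\end{equation}
Here $c,\gamma>0$, and we require $\gamma<N+4s$ if $s<1$.

\begin{teo}\label{T2}
If \eqref{Vinf} holds, then for every $\ve>0$ the set of all solutions of \eqref{P} is compact in $H^{2s}(\R^N)$.
\end{teo}

The sign in \eqref{Vinf} is essential. For radial potentials that decrease to their limit at a power rate, Wei and Yan \cite{WY} found positive solutions of arbitrarily large energy.

\begin{teo}\label{T3}
Let $V\in C^2$ satisfy \eqref{Vinf}. Suppose that $x\cdot\nabla V(x)>0$ for $x\ne0$ and that $D^2V(0)$ is positive definite. Put $\mu=V(0)$.
\begin{enumerate}
\item[(a)] For small $\ve$, every solution of \eqref{P} satisfies $u(x)\le C(1+|x|/\ve)^{-N-2s}$. If $u_n$ are solutions with $\ve_n\to0$, then a subsequence of $u_n(\ve_n\,\cdot)$ converges in $H^{2s}$ to a positive radial solution of \eqref{lim}.
\item[(b)] There is a neighbourhood of $w_\mu$ in $H^{2s}$ which, for every small $\ve$, contains $u(\ve\,\cdot)$ for exactly one solution $u$.
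\item[(c)] If $w_\mu$ is the only positive radial solution of \eqref{lim} in $H^{2s}$, then \eqref{P} has exactly one solution for small $\ve$. In particular this holds for $s=1$.
\end{enumerate}
\end{teo}

The new part is (a). Uniqueness \emph{among spike solutions} was proved by Grossi \cite{Gr} and Cao and Heinz \cite{CH} for $s=1$; see \cite{DFGX} for $s<1$. Kang and Wei \cite{KW} excluded clusters of a fixed number of spikes at a nondegenerate minimum. The hypothesis in (c) is Kwong's theorem \cite{Kw} when $s=1$. We do not prove it for $s<1$. For that case see \cite{FLS}, which treats solutions of Morse index one, and \cite{JZZ}, which concerns the line.

\begin{remark}\label{R1}
The proof shows that $x\cdot\nabla V>0$ can be replaced by $\nabla\varphi\cdot\nabla V>0$ in $\R^N\setminus\{0\}$, where $\varphi$ is any convex $C^1$ function with a strict minimum at $0$, and $\nabla V(0)=0$.
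\end{remark}

Finally we turn to the well with infinite walls, for $s=1$:
\begin{equation}\label{D}
-\ve^2\Delta u+u=u^p,\quad u>0\quad\hbox{in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}

\begin{teo}\label{T4}
Let $\Omega\subset\R^N$ be any bounded convex domain, and let $1<p<\frac{N+2}{(N-2)_+}$. There is $\ve_0>0$ such that \eqref{D} has exactly one solution for $0<\ve<\ve_0$.
\end{teo}

Equivalently, the Dirichlet problem for $-\Delta u+\la u=u^p$ has a unique positive solution for all large $\la$. It is the least energy solution studied by Ni and Wei \cite{NW}. No smoothness, strict convexity or symmetry of $\Omega$ is needed, and the largest inscribed ball need not be unique.

Uniqueness in convex domains is an old conjecture, see Kawohl \cite{Ka} and Dancer \cite{D1}; a recent account is in \cite{DIS}. For $\la=0$, known cases include symmetric planar domains \cite{D1,DGP}, least energy solutions in the plane \cite{Li}, and large $p$ in the plane \cite{DGIP}. See \cite{LWZ} for nearly critical $p$. For small $\ve$, Dancer \cite{D3} proved uniqueness in domains with $N$ hyperplanes of symmetry, and Wei \cite{We} gave necessary conditions for solutions with two peaks. Theorem \ref{T4} does not address the remaining values of $\ve$.

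\medskip
Since a general solution cannot be described near all of $\KK$, we work only at its outer edge. We move a hyperplane, as in \cite{GNN}, a distance $O(\ve)$ into the set where $u$ is not small. The monotonicity of $V$ or $\Omega$ that this method normally requires holds only locally. We therefore ask for the reflection inequality only where $u$ is not small, and at the first contact we compare the local gain with the distant loss. Related uses of reflection appear in \cite{KKS,ABR}.

For Theorem \ref{T4} this argument shows that each exposed point of $\KK$ carries one isolated spike. The forces on such a spike are exponentially small, and their leading terms may cancel. We avoid expanding them by proving that the force exerted by a convex boundary is an exactly monotone function of the position of the spike (Proposition \ref{mono}). The position is measured by the barycentre of the top of the spike, a device taken from \cite{CPS}.

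\section{Generalities}

We write $L=(-\Delta)^s$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $f^\pm=\max(\pm f,0)$. We pass to subsequences without changing notation. Define $m_0$ and $\delta$ by
$$2m_0=\inf V,\qquad p\delta^{p-1}=m_0/2 .$$

Let $G_m$ be the fundamental solution of $L+m$, $m>0$. By subordination it is a positive superposition of Gaussians, of integral $1/m$. In particular $-G_m'(r)/r$ is positive and decreasing. Moreover
\begin{equation}\label{G}
G_m(x)+|x||\nabla G_m(x)|\le C|x|^{-N-\sigma}\qquad\hbox{for }|x|\ge\tfrac12 ,
\end{equation}
where $\sigma=2s$ if $s<1$, see \cite[Section 2]{DPW} and \cite{FLS}. If $s=1$, we may take $\sigma\ge2$ as large as we like. Thus, under \eqref{Vinf}, we always have $\gamma<N+2\sigma$.

For $\la\in\R$ we put
$$\Sigma=\{x_N>\la\},\qquad t(x)=x_N-\la,\qquad x^\la=x-2t(x)e_N,\qquad v^\la(x)=v(x^\la).$$
On functions that are odd with respect to $\pp\Sigma$, convolution with $G_m$ is given in $\Sigma$ by the positive kernel $G_m^\Sigma(x,z)=G_m(x-z)-G_m(x^\la-z)$.

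\begin{lemma}\label{comp}
Let $\omega$ and $L\omega$ be bounded, let $m_0\le a(x)\le m_1$, and put $f=L\omega+a\omega$. Then
$$\omega\le G_{m_0}*f^+-G_{m_1}*f^- .$$
If $\omega^\la=-\omega$ and $a$ is given in $\Sigma$, the same holds in $\Sigma$ with the kernels $G^\Sigma_m$.
\end{lemma}

\begin{proof}
Let $T$ be the operator with kernel $G_{m_1}$, or $G^\Sigma_{m_1}$. Then $\omega=T[(m_1-a)\omega+f]$, so that $\omega=\sum_{j\ge0}[T(m_1-a)]^jTf$. This positive operator lies between $T$ and the one obtained for $a\equiv m_0$.
\end{proof}

\begin{lemma}\label{apriori}
Let $u$ solve \eqref{P} with $\ve\le1$, and let $v(x)=u(\ve x)$. Then $v$ is bounded in $C^\beta(\R^N)$ for every $\beta<1+2s$, uniformly in $u$ and $\ve$, and
\begin{equation}\label{decay}
v\le C\,G_{m_0}*\mathbf 1_{\{v^{p-1}\ge m_0\}} .
\end{equation}
The set $K=\{v\ge\delta\}$ is compact and nonempty, and contains $\{v^{p-1}\ge m_0\}$.
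\end{lemma}

\begin{proof}
The operator $(L+1)^{-1}$ gains $2s$ derivatives in the H\"older--Zygmund scale. So the $C^\beta$ bound follows by iteration from an $L^\infty$ bound. In particular each $v$ tends to $0$ at infinity.

If there were no uniform $L^\infty$ bound, rescaling at maximum points would give a bounded solution $U\ge0$ of $LU=U^p$ in $\R^N$ with $U(0)=1$. For $N>2s$ and subcritical $p$ no such solution exists \cite{GS,CLO,CLL}. For $N\le2s$, bounded functions with $LU\ge0$ are constant, and again there is none.

Finally $Lv+m_0v\le(v^{p-1}-m_0)v$, which gives \eqref{decay} and $K\ne\emptyset$.
\end{proof}

\begin{lemma}\label{stable}
Let $\mu\ge0$, and let $\OO=\R^N$, or else let $s=1$ and $\OO$ be a nonempty open set. Let $U$ be bounded and Lipschitz in $\R^N$, zero outside $\OO$, and a positive solution of \eqref{lim} in $\OO$. Then $\pp_NU<0$ cannot hold throughout $\OO$.
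\end{lemma}

\begin{proof}
Otherwise the linearized equation has the positive solution $-\pp_NU$, and therefore
$$p\int U^{p-1}\phi^2\le\langle L\phi,\phi\rangle+\mu\int\phi^2\qquad\hbox{for all }\phi\in H^1_0(\OO).$$
As in \cite{DDW}, take $\phi=U\zeta$ with $\zeta^2=\langle x/R\rangle^{-N-2s}$. For $s<1$,
\begin{align*}
\langle L\phi,\phi\rangle-\int\zeta^2U\,LU&=c_{N,s}\iint\frac{U(x)U(y)(\zeta(x)-\zeta(y))^2}{|x-y|^{N+2s}}\\
&\le CR^{-2s}\int U^2\zeta^2,
\end{align*}
because $\int(\zeta(x)-\zeta(y))^2|x-y|^{-N-2s}dy\le CR^{-2s}\zeta(x)^2$. For $s=1$ the left side equals $\int U^2|\nabla\zeta|^2$ and obeys the same bound. Hence $(p-1)\int U^{p+1}\zeta^2\le CR^{-2s}\int U^2\zeta^2$. H\"older's inequality gives $\int U^{p+1}\zeta^2\le CR^{-2s\theta}$. Letting $R\to\infty$ we get $U=0$.
\end{proof}

\section{The reflection argument}

Given a function $v$, we put
$$q(x,\la)=\frac{v(x)-v(x^\la)}{x_N-\la}\quad\hbox{if }x_N>\la,\qquad q(x,x_N)=2\pp_Nv(x).$$
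The first lemma says that a plane entering the set $\{v\ge\delta\}$ is stopped at a bounded depth.

\begin{lemma}\label{contact}
Let $v_n\ge0$ be uniformly bounded and continuous in $\R^N$, and $C^1$ where positive. Suppose that $v_n\to U$ in $C^1_{loc}(\R^N)$, where $U$ solves \eqref{lim} with $\mu\ge2m_0$. Let $K_n\subset\{v_n\ge\delta\}$ be compact sets with
$$0\in K_n\subset\{x_N\le0\},$$
which coincide with $\{v_n\ge\delta\}$ on any given ball for large $n$. Then there is $h>0$ such that, for large $n$, there are $\la_n\in[-h,0]$ and $y_n\in K_n\cap\{x_N\ge\la_n\}$ with
$$v_n\le v_n^{\la_n}\quad\hbox{on }K_n\cap\{x_N>\la_n\},\qquad q_n(y_n,\la_n)\ge0 .$$
\end{lemma}

\begin{proof}
We have $U(0)\ge\delta$, and $U\le\delta$ in $\{x_N\ge0\}$. We claim that $U(\bar x)>\delta$ and $\pp_NU(\bar x)>0$ at some point $\bar x$.

Suppose not. Then for $\tau>0$ the function $\omega=U(\cdot+\tau e_N)-U$ is nonpositive wherever $U(\cdot+\tau e_N)>\delta$. Hence $L\omega+\mu\omega\le\frac{m_0}2\omega^+$, and Lemma \ref{comp} gives $\omega\le0$. So $\pp_NU\le0$. If $\pp_NU\equiv0$, then $U\le\delta$ everywhere, and Lemma \ref{comp} gives $U=0$, which is false. Therefore $\pp_NU=G_\mu*(pU^{p-1}\pp_NU)<0$, against Lemma \ref{stable}. The claim follows.

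For large $n$ we thus have $\bar x\in K_n$ and $q_n(\bar x,\bar x_N)>0$. The function $q_n$ is continuous on the compact set $\{(x,\la):x\in K_n,\ \bar x_N\le\la\le x_N\}$. Among its points with $q_n\ge0$, choose $(y_n,\la_n)$ with the largest $\la$. If $x\in K_n$ and $x_N>\la_n$, then $q_n(x,\la)<0$ for $\la_n<\la\le x_N$, and so $q_n(x,\la_n)\le0$.
\end{proof}

With $\omega=v-v^\la$, we shall use the conclusion through the inequality
\begin{equation}\label{nl}
v^p-(v^\la)^p\le\tfrac{m_0}2\,\omega^+\qquad\hbox{wherever }\omega\le0\hbox{ or }v\le\delta .
\end{equation}
The second lemma compares gain and loss at the contact point.

\begin{lemma}\label{key}
Let $\omega\in C^1(\R^N)$ satisfy $\omega^\la=-\omega$, and let $a$, $f$ be as in Lemma \ref{comp}. Let $0\le t(y)\le h$, and suppose that $\omega/t$, extended by continuity to $\overline\Sigma$, is nonnegative at $y$. Then for every $\rho\ge1$,
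$$\int_{\Sigma\cap B_1(y)}tf^-\le C\sup_{\Sigma\cap B_\rho(y)}\frac{f^+}t+C\int_{\Sigma\setminus B_\rho(y)}\frac{t(z)f^+(z)}{|z-y|^{N+\sigma+2}}\,dz ,$$
where $C$ depends only on $N,s,\sigma,m_0,m_1,h$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma$ with $|x-y|<\frac12$. For $z\in\Sigma$ we have
$$G^\Sigma_m(x,z)=\int_{|x-z|}^{|x^\la-z|}\frac{|G_m'(r)|}r\,r\,dr,\qquad\int_{|x-z|}^{|x^\la-z|}r\,dr=2t(x)t(z).$$
Thus $G^\Sigma_{m_1}(x,z)\ge c\,t(x)t(z)$ if $|z-y|\le1$. If $|z-y|\ge1$, then \eqref{G} gives $G^\Sigma_{m_0}(x,z)\le Ct(x)t(z)|z-y|^{-N-\sigma-2}$.

Also $\int_\Sigma G^\Sigma_{m_0}(x,z)t(z)\,dz\le t(x)/m_0$. Indeed, the convolution of $G_{m_0}$ with $\max(-T,\min(t,T))$ vanishes on $\pp\Sigma$ and has Lipschitz constant at most $1/m_0$, for every $T$.

Insert these three bounds in Lemma \ref{comp}, divide by $t(x)$, and let $x\to y$.
\end{proof}

\section{The size of the concentration set}

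Theorem \ref{T1} deals with distances of order one. Here we treat the larger and the smaller scales.

\begin{prop}\label{size}
Let $u_n$ solve \eqref{P} with $\ve_n\le1$, and let $r_n=\max\{|x|:u_n(x)\ge\delta\}$.
\begin{enumerate}
\item[(A)] If \eqref{Vinf} holds, then $r_n$ is bounded.
\item[(B)] If $V\in C^2$ has a nondegenerate local minimum at $0$ and $r_n\to0$, then $r_n/\ve_n$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by contradiction and drop the index $n$. In case (A) we may assume $r\to\infty$. In both cases $D:=r/\ve\to\infty$. Put $\kappa=r^{-\gamma}$ in case (A) and $\kappa=r^2$ in case (B).

Let $v=u(\ve\,\cdot)$ and $W=V(\ve\,\cdot)$. After a rotation, $De_N\in K\subset\overline B_D$. By the hypotheses on $V$, there are fixed small $\eta,c>0$ such that
\begin{equation}\label{gain}
\pp_NW\ge c\kappa/D\qquad\hbox{in }B_{2\eta D}(De_N).
\end{equation}
Since $W(De_N+\cdot)$ converges locally uniformly to a constant, Lemma \ref{contact} applies to $v(De_N+\cdot)$. We obtain $\la\in[D-h,D]$ and a contact point $y\in K\cap\overline\Sigma$. Note that $|y-De_N|^2\le2hD$.

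By \eqref{nl}, the function $\omega=v-v^\la$ satisfies
$$f:=L\omega+a\omega\le(W^\la-W)v\quad\hbox{in }\Sigma,\qquad a=W^\la-\tfrac{m_0}2\mathbf 1_{\{\omega>0\}} .$$
By \eqref{gain}, $f\le-c\kappa D^{-1}tv$ in $\Sigma\cap B_{\eta D}(y)$. Moreover $v\ge\delta/2$ in a ball of fixed radius about $y$.

For $z\in\Sigma\setminus B_{\eta D}(y)$ we have
$$|z|^2\ge|z-De_N|^2+D^2-2hD\ge(1+\eta^2/8)D^2 .$$
Hence $|z-y|\ge c|z|$, and $v(z)\le CD^N|z|^{-N-\sigma}$ by \eqref{decay}. Lemma \ref{key} with $\rho=\eta D$ now gives
\begin{equation}\label{bal}
\frac\kappa D\le CD^N\int_{\Sigma\setminus B_D}\frac{|W(z^\la)-W(z)|}{|z|^{2N+2\sigma+1}}\,dz .
\end{equation}
Observe that $|z^\la|\le|z|$ in $\Sigma$.

In case (B) the numerator is at most $C\ve^2|z|^2$. So the right side of \eqref{bal} is at most $C\kappa D^{-1-2\sigma}$, which is absurd.

In case (A) we have $|V-V_\infty|\le C\langle x\rangle^{-\gamma}$, so the numerator is at most $C\langle\ve z^\la\rangle^{-\gamma}$. The region $|z^\la|\ge D$ contributes at most $C\kappa D^{-1-2\sigma}$. The region $|z^\la|<D$ contributes at most
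$$CD^{-1-2\sigma}r^{-N}\int_{B_r}\langle x\rangle^{-\gamma}dx\le CD^{-1-2\sigma}(r^{-\gamma}+r^{-N}\log r).$$
Thus $1\le CD^{-2\sigma}(1+r^{\gamma-N}\log r)$. This is impossible, since $r\le D$ and $\gamma<N+2\sigma$.
\end{proof}

\section{Exposed points in a convex domain}

In this section and the next, $s=1$ and $V\equiv1$, so that $m_0=\frac12$. We write $w=w_1$.

We use the following fact twice. \emph{If $\mathcal C\ne\R^N$ is a closed convex cone with nonempty interior, there is a unit vector $e$ in the polar cone $\mathcal C^\circ$ with $-e\in\operatorname{int}\mathcal C$.} Otherwise some $a\ne0$ would satisfy $a\cdot x\ge0$ on $\mathcal C$ and $a\cdot x\le0$ on $-\mathcal C^\circ$. The first inequality says that $a\in-\mathcal C^\circ$, and then the second gives $a=0$.

\begin{lemma}\label{liou}
Let $\OO\ne\R^N$ be an open convex set containing an open cone, and let $\mu\ge0$. Then \eqref{lim} has no bounded Lipschitz positive solution in $\OO$ that vanishes on $\pp\OO$.
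\end{lemma}

\begin{proof}
We adapt Dancer's argument for the half-space \cite{D2}. The directions $e$ with $\sup_\OO x\cdot e<\infty$ are dense in the polar of the recession cone of $\OO$. By the fact above we may choose coordinates such that
$$\OO\subset\{x_N<0\},\qquad \OO-\tau e_N\subset\OO\quad\hbox{for }\tau>0 .$$
Let $U$ be a solution, extended by zero. Fix $h>0$ and $\delta'>0$ with $p\,\delta'^{\,p-1}<h^{-2}$, and put $K'=\{U\ge\delta'\}$. We claim that $q(x,\la)<0$ whenever $x\in K'$ and $x_N\ge\la\ge-h$.

If not, let $\la_*$ be the supremum of the values of $\la$ for which this fails. For $\la>\la_*$, the function $(U-U^\la)^+\mathbf 1_\Sigma$ is a bounded subsolution of $-\Delta-p\,\delta'^{\,p-1}$ in the slab $\{\la<x_N<0\}$, and vanishes outside it. The width is at most $h$, so the function is zero. By continuity $U\le U^{\la_*}$ in $\{x_N>\la_*\}$.

Take $x_j\in K'$ and $\la_j\to\la_*$ with $q(x_j,\la_j)\ge0$. Translate horizontally so that $x_j$ lies on the $x_N$-axis, and pass to the limit. We obtain a domain and a solution with the same properties, still called $\OO$ and $U$, and a point $y\in\OO$ with $q(y,\la_*)\ge0$. By the strong maximum principle and Hopf's lemma, $U=U^{\la_*}$ in $\OO\cap\{x_N>\la_*\}$. But the ray $y+\R_+e_N$ meets $\pp\OO$ at a point $z$, and $U(z)=0<U(z^{\la_*})$. This proves the claim.

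Since $h$ may be large and $\delta'$ small, $\pp_NU<0$ in $\OO$. This contradicts Lemma \ref{stable}.
\end{proof}

Now let $u_n$ solve \eqref{D} with $\ve_n\to0$, and extend it by zero. Put
$$v_n=u_n(\ve_n\,\cdot),\quad\Omega_n=\Omega/\ve_n,\quad K_n=\{v_n\ge\delta\},\quad d(x)=\dist(x,\pp\Omega_n).$$
A bounded function with bounded Laplacian in a convex set, vanishing on the boundary, obeys a Lipschitz bound that is independent of the set. This follows from a barrier on each supporting half-space and interior estimates. Also, every blow-up limit of $\Omega$ is a convex set containing an open cone. Hence rescaling at maximum points, together with \cite{GS} and Lemma \ref{liou} for $\mu=0$, shows that the $v_n$ are uniformly bounded, and then uniformly Lipschitz. Lemma \ref{liou} for $\mu=1$ gives
$$\dist(K_n,\pp\Omega_n)\to\infty .$$
As in Lemma \ref{apriori}, $v_n\le CG_{1/2}*\mathbf 1_{K_n}$. This and Harnack's inequality yield
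\begin{equation}\label{vn}
v_n(x)\le Ce^{-\dist(x,K_n)/2},\qquad|\nabla\log v_n|\le C_0(1+1/d)\quad\hbox{in }\Omega_n ,
\end{equation}
with $C_0\ge1$. We may assume that $\ve_nK_n\to\KK\subset\overline\Omega$ in the Hausdorff distance.

\begin{lemma}\label{almost}
Let $|e|=1$ and $x_0\in\KK$. Suppose that all maximum points of $x\cdot e$ on $\KK$ lie in $B_{r_0}(x_0)$, and that
\begin{equation}\label{down}
x\in\Omega,\ \ \tau>0,\ \ x,\,x-\tau e\in B_{4r_0}(x_0)\quad\Longrightarrow\quad x-\tau e\in\Omega .
\end{equation}
Take coordinates with $e=e_N$. Then there are $h$, $\la_n$ and $y_n\in K_n\cap\overline\Sigma$, where $\Sigma=\{x_N>\la_n\}$, such that $K_n\subset\{x_N\le\la_n+h\}$ and the following holds. In $\Omega_n\cap\overline\Sigma\cap B_{r_0/2\ve_n}(y_n)$ there is a positive function $Z$ with
$$|v_n-v_n^{\la_n}|\le tZ,\qquad Z(y_n)\le2e^{-r_0/2\ve_n},\qquad|\nabla\log Z|\le C_0(1+1/d).$$
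The constant $C_0$ does not depend on $e$, $x_0$ or $r_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{contact} at a highest point of $K_n$, and drop the index $n$ from $v,\la,y,\ve$. Let $\hat y$ be the projection of $y$ on $\pp\Sigma$, and let $\rho=r_0/\ve$. By \eqref{down}, the reflection of $\Omega_n\cap\Sigma\cap B_{2\rho}(\hat y)$ lies in $\Omega_n$. In that set $\omega=v-v^\la$ satisfies $|\Delta\omega|\le C|\omega|$, and \eqref{nl} gives $\Delta\omega\ge\frac34\omega$ where $\omega>0$. In $\Sigma\setminus\Omega_n$ we have $\omega\le0$.

Regard $q=\omega/t$ as a function of $(x',\mathbf t)\in\R^{N-1}\times\R^3$, with $t=|\mathbf t|$. Its Laplacian in $\R^{N+2}$ is $(\Delta\omega)/t$. It is uniformly bounded, and it is smooth across $\{\mathbf t=0\}$ at points of $\Omega_n$. The set $\{\mathbf t=0\}$ has codimension three, so it is removable for bounded subsolutions. Thus $\Delta q^+\ge\frac34q^+$ in a ball of radius $2\rho$ of $\R^{N+2}$. By comparison, $q\le\eta:=e^{-\rho/2}$ in the concentric ball of radius $\rho$, for large $n$.

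In that ball $Z=2\eta-q$ is positive, $Z\ge|q|$ and $Z(y)\le2\eta$. At points corresponding to $\Omega_n$ we have $|\Delta Z|\le CZ$. Harnack's inequality and interior gradient estimates in $\R^{N+2}$ finish the proof, after enlarging $C_0$.
\end{proof}

\begin{prop}\label{exposed}
We have $\KK\subset\Omega$. If $x_0$ is the only maximum point of $x\cdot e$ on $\KK$ for some unit vector $e$, then $x_0$ is isolated in $\KK$. Moreover, for small $r>0$ and along a subsequence, the sets $K_n\cap\ve_n^{-1}B_r(x_0)$ have bounded diameter.
\end{prop}

\begin{proof}
Suppose that $\KK$ meets $\pp\Omega$. By considering its intersection with a supporting hyperplane of $\Omega$, we find $x_0\in\KK\cap\pp\Omega$ that is an extreme point of the convex hull of $\KK$. Apply the fact on cones to the tangent cone at $x_0$. We get a unit vector $e_0$ and $\ell>0$ such that
$$(x-x_0)\cdot e_0<0\quad\hbox{in }\Omega,\qquad x_0-\ell e_0\in\Omega .$$
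By convexity there are $r_0\in(0,\min(\ell,1)/8)$ and $c>0$ such that
\begin{equation}\label{cone}
B_{c\tau}(x-\tau e)\subset\Omega\qquad\hbox{if }x\in\overline\Omega\cap B_{4r_0}(x_0),\ \ |e-e_0|\le r_0,\ \ 0<\tau\le\ell .
\end{equation}

Let $r\ll r_0$. Since $x_0$ is not in the convex hull of $\KK\setminus B_r(x_0)$, there is a vector $a$ with $a\cdot x<a\cdot x_0$ on that set. Let $e$ be the direction of $e_0+\tau_0a$, with $\tau_0>0$ small. Then all maximum points of $x\cdot e$ on $\KK$ lie in $B_r(x_0)$, and Lemma \ref{almost} applies. The limit points of $\ve_ny_n$ are such maximum points. Hence the ray $y_n+\R_+e$ meets $\pp\Omega_n$ at a point $z_*$ with
$$|z_*-y_n|\le Cr/\ve_n,\qquad|z_*-y_n|\to\infty .$$

Let $z=z_*-\tau e$ with $0<\tau<1$. By \eqref{cone}, $d(x)\ge c|x-z_*|$ on the segment $[z^{\la_n},z]$. Integrate the bounds for $\nabla\log Z$ and $\nabla\log v_n$ along this segment, starting from $y_n$. For large $n$ we obtain
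$$|v_n(z)-v_n(z^{\la_n})|\le\tau^{-C_1}e^{(C_1r-r_0/2)/\ve_n},\qquad v_n(z^{\la_n})\ge e^{-C_1r/\ve_n},$$
with $C_1$ independent of $r$ and $\tau$. We also have $v_n(z)\le C\tau$. For $\tau=e^{-2C_1r/\ve_n}$ and $r$ small, these three inequalities are incompatible. Therefore $\KK\subset\Omega$.

Now let $x_0$ be the only maximum point of $x\cdot e$, and let $B_{4r_0}(x_0)\subset\Omega$. In Lemma \ref{almost} we have $\ve_ny_n\to x_0$. With $r_1=r_0/(8C_0)$, it follows that $v_n-v_n^{\la_n}\to0$ uniformly in $B_{r_1/\ve_n}(y_n)$. If $x\in K_n$ lies in this ball, then $v_n(x^{\la_n})\ge\delta/2$. By \eqref{vn}, $x^{\la_n}$ is then at bounded distance from $K_n$. Since $K_n\subset\{x\cdot e\le\la_n+h\}$, we conclude that
$$|x\cdot e-\la_n|\le C\qquad\hbox{on }K_n\cap B_{r_1/\ve_n}(y_n).$$
So $x\cdot e=x_0\cdot e$ on $\KK\cap B_{r_1}(x_0)$, and $x_0$ is isolated.

Consequently $x_0$ is also the only maximum point for all directions close to $e$. The last estimate, applied to $N$ independent directions, gives the bound on the diameter.
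\end{proof}

Let $g(\tau)=((\tau-\delta)^+)^4$. In the situation of Proposition \ref{exposed}, let $\xi_n$ be the barycentre of the density $g(v_n)$ on $\ve_n^{-1}B_r(x_0)$. By \eqref{vn}, any limit of $v_n(\cdot+\xi_n)$ is a positive decaying solution of \eqref{lim}. It is a translate of $w$ by \cite{GNN2,Kw}, and the choice of $\xi_n$ gives
\begin{equation}\label{spike}
v_n(\cdot+\xi_n)\to w\qquad\hbox{locally uniformly.}
\end{equation}
We call $\xi_n$ the \emph{centre of the spike at $x_0$}.

\section{The projected problem}

Let $L_w=-\Delta+1-pw^{p-1}$. We recall that $w+|\nabla w|\le Ce^{-|x|}$, and note that
\begin{equation}\label{pair}
\int x_i\,g'(w)\,\pp_jw=-\delta_{ij}\int g(w),\qquad\int g(w)>0 .
\end{equation}

\begin{lemma}\label{ND}
Let $|\phi|\le Ce^{\beta|x|}$ with $\beta<1$, and let $a\in\R^N$. If
$$L_w\phi=(a\cdot x)g'(w)\quad\hbox{in }\R^N,\qquad\int xg'(w)\phi=0,$$
then $a=0$ and $\phi=0$.
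\end{lemma}

\begin{proof}
Testing with $\nabla w$ gives $a=0$. Iterating $\phi=G_1*(pw^{p-1}\phi)$ shows that $\phi$ decays exponentially. Thus $\phi=b\cdot\nabla w$, and $b=0$ by \eqref{pair}.
\end{proof}

Let $\OO$ be a bounded convex domain, and let $\OO_\rho=\{\xi\in\OO:\dist(\xi,\pp\OO)>\rho\}$, which is convex. For $\xi\in\OO_\rho$ write $X=x-\xi$. We look for $U\in H^1_0(\OO)$ and $c\in\R^N$ such that
\begin{equation}\label{proj}
-\Delta U+U=(U^+)^p+(c\cdot X)\,g'(U)\quad\hbox{in }\OO,\qquad\int_\OO X\,g(U)=0 .
\end{equation}

\begin{lemma}\label{LS}
There are $\delta_0,\rho_0>0$, depending only on $N$ and $p$, such that for $\xi\in\OO_{\rho_0}$ problem \eqref{proj} has exactly one solution $(U_\xi,c(\xi))$ with
$$\|U_\xi-w(\cdot-\xi)\|_{L^\infty(\OO)}+|c(\xi)|\le\delta_0 .$$
This solution is $C^1$ in $\xi$ and satisfies $0<U_\xi\le Ce^{-|X|/2}$. The left side above tends to $0$ as $\dist(\xi,\pp\OO)\to\infty$, uniformly in $\OO$.
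\end{lemma}

\begin{proof}
Let $T$ be the inverse of $-\Delta+1$ in $\OO$ with Dirichlet conditions, and let $U^0=T[w(\cdot-\xi)^p]$. We seek a zero of the map
$$(U,c)\mapsto\Big(U-T\big[(U^+)^p+(c\cdot X)g'(U)\big],\ \int Xg(U)\Big)$$
in $C_0(\OO)\times\R^N$. Near $(U^0,0)$ the function $g(U)$ is supported in a ball of fixed radius about $\xi$. So the map is $C^1$ there, and its derivative has a modulus of continuity independent of $\OO$ and $\xi$. As $\dist(\xi,\pp\OO)\to\infty$, both $\|U^0-w(\cdot-\xi)\|_\infty$ and the value of the map at $(U^0,0)$ tend to zero.

The derivative at $(U^0,0)$ is Fredholm of index zero. We claim that it is uniformly invertible. Otherwise there are $(\phi_j,a_j)$ of norm one whose images tend to zero, with $\dist(\xi_j,\pp\OO_j)\to\infty$. By Lemma \ref{ND}, $a_j\to0$ and $\phi_j(\cdot+\xi_j)\to0$ locally uniformly. Then $(U^0)^{p-1}\phi_j\to0$ uniformly, and so $\|\phi_j\|_\infty\to0$, a contradiction.

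The contraction principle and the implicit function theorem give existence, uniqueness and smoothness. The pointwise bounds follow from the maximum principle.
\end{proof}

We define
$$M(\xi)=\int_\OO g(U_\xi)>0,\qquad F(\xi)=M(\xi)\,c(\xi).$$
In a smooth domain with outer normal $n$, one has $F=\frac12\int_{\pp\OO}|\nabla U_\xi|^2n$. Thus $-F$ is the force that the boundary exerts on the spike.

\begin{prop}\label{mono}
If $\rho_0=\rho_0(N,p)$ is large enough, then for every bounded convex domain $\OO$,
$$(F(\xi_1)-F(\xi_0))\cdot(\xi_1-\xi_0)>0\qquad\hbox{for all distinct }\xi_0,\xi_1\in\OO_{\rho_0}.$$
\end{prop}

\begin{proof}
\emph{Step 1.} We need a directional form of the Miranda--Talenti inequality. If $U\in H^1_0(\OO)$ and $\Delta U\in L^2$, then $U\in H^2$ and
\begin{equation}\label{MT}
\int_\OO|\nabla\pp_eU|^2\le\int_\OO\pp_{ee}U\,\Delta U .
\end{equation}
Suppose first that $\OO$ and $U$ are smooth. Let $S\ge0$ be the shape operator of $\pp\OO$, let $H=\operatorname{tr}S$, and write $e=e_nn+e_T$. On $\pp\OO$ we have
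$$\nabla U=U_nn,\qquad \Delta U=U_{nn}+HU_n,\qquad \pp_n\pp_eU=e_nU_{nn}+e_T\cdot\nabla_TU_n,$$
and $\operatorname{div}_T(e_ne_T)=Se_T\cdot e_T-He_n^2$. So the right side of \eqref{MT} minus the left side equals
\begin{align*}
\int_{\pp\OO}\pp_eU\,(e_n\Delta U-\pp_n\pp_eU)&=\int_{\pp\OO}\Big(He_n^2U_n^2-\tfrac12e_ne_T\cdot\nabla_TU_n^2\Big)\\
&=\frac12\int_{\pp\OO}\big(He_n^2+Se_T\cdot e_T\big)U_n^2\ \ge0 .
\end{align*}
By density, \eqref{MT} holds in $H^2\cap H^1_0$ of a smooth convex domain.

In general, exhaust $\OO$ by smooth convex domains $\OO_j$, and solve $\Delta U_j=\Delta U$ with $U_j\in H^1_0(\OO_j)$, as in \cite[Section 3.2]{Gv}. Summing \eqref{MT} over a basis bounds $D^2U_j$ in $L^2$. The inequality passes to the weak limit.

\emph{Step 2.} Let $\xi=\xi_0+\tau e$ run through the segment from $\xi_0$ to $\xi_1$, and let a dot denote $d/d\tau$. Put $U=U_\xi$ and
$$\mathcal L=-\Delta+1-P,\qquad P=pU^{p-1}+(c\cdot X)g''(U).$$
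Let $B(\phi,\chi)=\int_\OO\nabla\phi\cdot\nabla\chi+(1-P)\phi\chi$ for $\phi,\chi\in H^1(\OO)$. We have $\dot U\in H^1_0$ and $\pp_eU\in H^1$. Put $\psi=\dot U+\pp_eU$. Differentiating the equation in \eqref{proj} in $x$ and in $\tau$ gives
\begin{equation}\label{d1}
\mathcal L\,\pp_eU=(c\cdot e)\,g'(U),\qquad\mathcal L\psi=(\dot c\cdot X)\,g'(U).
\end{equation}
Differentiating the constraint and integrating by parts gives
\begin{equation}\label{d2}
\int Xg'(U)\dot U=Me,\qquad\int Xg'(U)\psi=0 .
\end{equation}
Testing \eqref{d1} with $\dot U$, we find
$$B(\pp_eU,\dot U)=\dot M\,c\cdot e,\qquad B(\psi,\dot U)=M\,\dot c\cdot e .$$
Since $\Delta U\in H^1_0$, the right side of \eqref{MT} equals $-\int\pp_eU\,\Delta\pp_eU$. Therefore
$$B(\pp_eU,\pp_eU)\le\int\pp_eU\,\mathcal L\pp_eU=(c\cdot e)\int\pp_e[g(U)]=0 .$$
Adding these three relations, we arrive at
\begin{equation}\label{exact}
\frac d{d\tau}\,F\cdot e\ \ge\ B(\psi,\psi).
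\end{equation}

\emph{Step 3.} We claim that $B(\psi,\psi)\ge\frac12\|\psi\|_{H^1(\OO)}^2$ if $\rho_0$ is large. Otherwise take a sequence of counterexamples with $\dist(\xi,\pp\OO)\to\infty$. Translate $\xi$ to $0$, and divide $\psi$ and $\dot c$ by $\|\psi\|_{H^1}$. Testing the second equation in \eqref{d1} with $x_jg'(w)$ shows that the normalized $\dot c$ is bounded.

A weak limit of the normalized $\psi$ lies in $H^1(\R^N)$, and is bounded by elliptic regularity. It vanishes by \eqref{d1}, \eqref{d2} and Lemma \ref{ND}. As $P-pw^{p-1}\to0$ uniformly, we get $\int P\psi^2\to0$. So $B(\psi,\psi)\to1$, a contradiction.

By \eqref{exact}, $F\cdot e$ is nondecreasing along the segment. If it were constant, $\psi$ would vanish for all $\tau$. Extend $U_\xi$ and $\psi$ by zero. Then $\psi(\cdot+\xi)$ is the $L^2$ derivative of $U_\xi(\cdot+\xi)$, so this function would not depend on $\tau$. Its positivity set is the bounded set $\OO-\xi$, which does depend on $\tau$.
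\end{proof}

It remains to express the attraction between spikes in terms of $F$. We return to the sequence $v_n$ of Section 5, and take $\OO=\Omega_n$.

\begin{lemma}\label{attract}
Let $x_0$ be the only maximum point of $x\cdot e$ on $\KK$, and let $\xi_n$ be the centre of the spike at $x_0$. If $\KK\ne\{x_0\}$, then along a subsequence $F(\xi_n)\ne0$ and $\lim F(\xi_n)\cdot e/|F(\xi_n)|<0$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the closed $r$-neighbourhood of the compact set $\KK\setminus\{x_0\}$. We take $r$ so small that $\mathcal N\subset\Omega\cap\{(x-x_0)\cdot e<0\}$, and put $\mathcal N_n=\mathcal N/\ve_n$. Translate $\xi_n$ to the origin, and write $v,U,c,G$ for $v_n,U_{\xi_n},c(\xi_n),G_1$.

By \eqref{vn}, $v\ge e^{-Cr/\ve_n}$ on $\mathcal N_n$. So $U\le v/2$ there if $r$ is small. Define
$$f=(v^p-U^p)\mathbf 1_{\mathcal N_n}\ge0,\qquad b=\frac{v^p-U^p}{v-U}\,\mathbf 1_{\Omega_n\setminus\mathcal N_n},\qquad\varrho_n=G*f(0)>0,$$
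and $\Phi=Tf$, with $T$ as in the proof of Lemma \ref{LS}. Since $\Omega_n$ has diameter $O(1/\ve_n)$, \eqref{vn} gives a fixed $\alpha_0\in(0,1)$ with
\begin{equation}\label{b}
0\le b\le Ce^{-\alpha_0|x|}.
\end{equation}
By \eqref{spike}, $b\to pw^{p-1}$ locally uniformly.

\emph{Step 1. The field of the other spikes.} Recall that $G(x)\sim c_N|x|^{-(N-1)/2}e^{-|x|}$ at infinity. For $z\in\mathcal N_n$ and $|x-z|\ge1$ this gives $G(x-z)\le C\langle x\rangle^Ne^{|x|}G(z)$. For the part $|x-z|<1$ of the convolution, Harnack's inequality for $v$ gives
$$\sup_{B_1(x)}f\le C\int_{B_2(x)}f\le C\langle x\rangle^Ne^{|x|}\varrho_n .$$
Therefore
\begin{equation}\label{Phi}
0\le\Phi\le G*f\le C\varrho_n\,e^{(1+\alpha_0/2)|x|}.
\end{equation}

Let $z\in\mathcal N_n$, and let $\mathcal B$ be the unit neighbourhood of $\pp\Omega_n$. By the maximum principle, the regular part of the Green function of $-\Delta+1$ in $\Omega_n$ is at most $C\int_{\mathcal B}G(x-y)G(y-z)\,dy$. By convexity and compactness there is $c_1>0$ such that
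$$|x_0-y|+|y-z|\ge|x_0-z|+c_1\qquad\hbox{for }y\in\pp\Omega,\ z\in\mathcal N .$$
Hence, for bounded $x$, the regular part is $o(G(z))$, uniformly for $z\in\mathcal N_n$. Also $G(x-z)/G(z)-e^{x\cdot z/|z|}\to0$. Along a subsequence we conclude that
$$\Phi/\varrho_n\to\Phi_\infty=\int_{S^{N-1}}e^{\vartheta\cdot x}\,d\pi(\vartheta)\qquad\hbox{locally uniformly,}$$
where $\pi$ is a probability measure supported in $\{\vartheta\cdot e<0\}$. In particular $\pp_e\Phi_\infty<0$.

\emph{Step 2. The balance of forces.} The function $\phi=v-U-\Phi\in H^1_0(\Omega_n)$ satisfies
\begin{equation}\label{phi}
-\Delta\phi+\phi=b\phi+b\Phi-(c\cdot x)g'(U).
\end{equation}
Moreover $\int_{B_R}x\,(g(v)-g(U))=0$ for a large fixed $R$. Put
$$\beta=1-\alpha_0/2,\qquad\Lambda_n=\|e^{-\beta|x|}\phi\|_\infty+|c|+\varrho_n .$$
Along a subsequence $(\phi,c,\varrho_n)/\Lambda_n\to(\hat\phi,\hat c,\hat\varrho)$, locally uniformly in the first entry. The limit satisfies $|\hat\phi|\le e^{\beta|x|}$ and
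$$L_w\hat\phi=\hat\varrho\,pw^{p-1}\Phi_\infty-(\hat c\cdot x)g'(w),\qquad\int xg'(w)(\hat\phi+\hat\varrho\,\Phi_\infty)=0 .$$

Suppose that $\hat\varrho=0$. Lemma \ref{ND} gives $\hat\phi=0$ and $\hat c=0$. By \eqref{b} and \eqref{Phi}, the right side of \eqref{phi} is then $o(\Lambda_n)e^{\beta|x|}$, uniformly in $\Omega_n$. Since $G*e^{\beta|\cdot|}\le Ce^{\beta|x|}$, we get $\Lambda_n=o(\Lambda_n)$, which is absurd.

Thus $\hat\varrho>0$. Testing the limit equation with $\pp_ew$ and using \eqref{pair}, we obtain
$$(\hat c\cdot e)\int g(w)=\hat\varrho\int w^p\,\pp_e\Phi_\infty<0 .$$
As $F$ is a positive multiple of $c$, the lemma follows.
\end{proof}

\section{The proofs of Theorems 1--4}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\pp_\nu V(x_0)>2sV(x_0)/R$. Decreasing $R$ slightly, we may assume that near $x_0$ the closed ball meets $\KK$ only at $x_0$. Choose coordinates with $\nu=-e_N$ and $x_0=2Re_N$. The inversion $x^*=4R^2x/|x|^2$ fixes $x_0$ and maps the ball onto $\{x_N>2R\}$.

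Let $k(x)=2R/|x|$. The Kelvin transform $\tilde u_n(x)=k^{N-2s}u_n(x^*)$ satisfies, for $x\ne0$,
$$\ve_n^{2s}L\tilde u_n+\tilde V\tilde u_n=\tilde Q\tilde u_n^p,\qquad\tilde V=k^{4s}V(x^*),\quad\tilde Q=k^{N+2s-p(N-2s)} .$$
At $x_0$ we have $\tilde V=V$, $\tilde Q=1$, and
$$\pp_N\tilde V=\pp_\nu V-2sV/R>0,\qquad\pp_N\tilde Q<0 .$$
The last inequality holds because $p$ is subcritical. Fix $r\in(0,R/4)$ so small that in $\overline B_{4r}(x_0)$
$$\pp_N\tilde V\ge c>0,\qquad\pp_N\tilde Q\le0,\qquad\tilde V-\tfrac{m_0}2\tilde Q\ge m_0,$$
and $x_0$ is the only point of $\KK^*\cap\overline B_{4r}(x_0)$ with $x_N\ge2R$.

Let $\chi\in C_c^\infty(B_{4r}(x_0))$, with $0\le\chi\le1$ and $\chi=1$ in $B_{3r}(x_0)$. In $B_{2r}(x_0)$ we have $L(\chi\tilde u_n)=L\tilde u_n+E_n$. Here $E_n=0$ if $s=1$. If $s<1$, $E_n$ is a constant multiple of $\int(1-\chi)\tilde u_n(y)|x-y|^{-N-2s}dy$. Since $\tilde u_n\le C|y|^{2s-N}$, the functions $E_n$ are bounded in $C^1(B_{2r}(x_0))$.

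By \eqref{decay}, along a subsequence there are points tending to $x_0$ at which $u_n^{p-1}\ge m_0$. So the sets $\tilde K_n=\{\tilde u_n\ge\delta\}\cap\overline B_{2r}(x_0)$ contain points tending to $x_0$. All their limit points lie in $\KK^*$. Hence, if $x_n$ is a highest point of $\tilde K_n$, then $x_n\to x_0$.

Apply Lemma \ref{contact} to
$$v=(\chi\tilde u_n)(x_n+\ve_n\,\cdot),\qquad K_n=(\tilde K_n-x_n)/\ve_n .$$
We obtain $\la\in[-h,0]$ and a contact point $y$. As before, $x_n+\ve_ny\to x_0$. Let $W$ and $Q$ be $\tilde V$ and $\tilde Q$ in the new variables. Put $\omega=v-v^\la$ and $\rho=r/\ve_n$, and define
$$a=W^\la-\tfrac{m_0}2Q^\la\mathbf 1_{\{\omega>0\}}\quad\hbox{in }\Sigma\cap B_\rho(y),\qquad a=m_0\quad\hbox{in the rest of }\Sigma .$$
By Lemma \ref{apriori}, $f=L\omega+a\omega$ is uniformly bounded. In $\Sigma\cap B_\rho(y)$, \eqref{nl} gives
\begin{align*}
f&\le(W^\la-W)v+(Q-Q^\la)v^p+C\ve_n^{1+2s}t\\
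&\le-2c\,\ve_n\,tv+C\ve_n^{1+2s}t .
\end{align*}
Since $v\ge\delta/2$ in a ball of fixed radius about $y$, Lemma \ref{key} yields $\ve_n\le C\ve_n^{1+2s}+C\ve_n^{1+\sigma}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
At an isolated point Theorem \ref{T1} applies with every $\nu$ and every $R$, so $\nabla V=0$.

In the second case, consider the vectors $\operatorname{tr}(A\,\mathrm{II})$, where $A\ge0$ is a symmetric operator on the tangent space with $\operatorname{tr}A\le1$. They form a compact convex subset of the normal space. If $\nabla^\perp V/(2sV)$ were not in it, there would be a unit normal $\nu$ and $R>0$ with
$$\frac{\pp_\nu V}{2sV}>\frac1R>\max_{|\tau|=1}\mathrm{II}(\tau,\tau)\cdot\nu .$$
Then $B_R(x_0+R\nu)$ misses $\KK$ near $x_0$, against Theorem \ref{T1}. Diagonalizing $A$ gives \eqref{amn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
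By scaling we may take $\ve=1$. By Proposition \ref{size}(A) and Lemma \ref{apriori}, the solutions are bounded in $C^1$, are bounded by $C\langle x\rangle^{-N-2s}$, and have maximum at least $\delta$. So every sequence of solutions has a subsequence converging in $L^2\cap L^\infty$ to a nonzero limit. By the equation, the convergence holds in $H^{2s}$ and the limit is a positive solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Let $u_n$ be solutions with $\ve_n\to0$. By Proposition \ref{size}(A) and \eqref{decay}, $\KK$ is compact and nonempty. Suppose that $\KK\ne\{0\}$. Let $x_0\ne0$ maximize $\varphi=|x|^2$ on $\KK$, or the function $\varphi$ of Remark \ref{R1}. Theorem \ref{T1} applies with $\nu$ in the direction of $\nabla\varphi(x_0)$ and with every $R$. It gives $\nabla\varphi\cdot\nabla V(x_0)\le0$, which is false.

So $\KK=\{0\}$ and $r_n\to0$. By Proposition \ref{size}(B) and \eqref{decay}, the functions $v_n=u_n(\ve_n\,\cdot)$ satisfy $v_n\le C\langle x\rangle^{-N-2s}$. As the sequence was arbitrary, the bound in (a) follows.

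As in the previous proof, a subsequence converges in $H^{2s}\cap L^\infty$ to a positive solution $U$ of \eqref{lim}. It is radial about some point $x_*$ \cite{GNN2,FLS}. Iterating the equation gives $v_n\in H^{2s+1}$, and testing it with $\nabla v_n$ gives
\begin{equation}\label{poh}
\int\ve_n^{-1}\nabla V(\ve_nx)\,v_n^2\,dx=0 .
\end{equation}
Since $|\nabla V(x)|\le C|x|$, dominated convergence yields $D^2V(0)x_*=0$. Thus $x_*=0$.

(b) Existence follows from \cite[Corollary 1.1]{DPW} for $s<1$ and from \cite{FW,Oh} for $s=1$, together with (a). For uniqueness we use the standard argument. If it failed, there would be $\ve_n\to0$ and rescaled solutions $v_n\ne\tilde v_n$, both converging to $w_\mu$.

The function $\phi_n=(v_n-\tilde v_n)/\|v_n-\tilde v_n\|_\infty$ solves $L\phi_n+V(\ve_nx)\phi_n=b_n\phi_n$, with $b_n\to pw_\mu^{p-1}$ uniformly. Lemma \ref{comp} gives $|\phi_n|\le C\langle x\rangle^{-N-2s}$, and the $\phi_n$ are equicontinuous. By nondegeneracy a subsequence converges uniformly to $a\cdot\nabla w_\mu$, with $a\ne0$. Subtracting the two identities \eqref{poh} and passing to the limit, we get
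$$0=\int D^2V(0)x\;a\cdot\nabla(w_\mu^2)\,dx=-D^2V(0)a\int w_\mu^2 ,$$
a contradiction.

Part (c) follows from (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
A solution exists for every $\ve$, by constrained minimization. Let $u_n$ be any solutions with $\ve_n\to0$, and use the notation of Section 5.

Suppose that $\KK$ has more than one point. Let $x^+,x^-\in\KK$ realize its diameter, and let $e=(x^+-x^-)/|x^+-x^-|$. Then $x^\pm$ is the only maximum point of $\pm x\cdot e$ on $\KK$. By Proposition \ref{exposed}, each of the two points lies in $\Omega$ and carries a spike, with centre $\xi_n^\pm$. The direction of $\xi_n^+-\xi_n^-$ tends to $e$. By Lemma \ref{attract}, along a subsequence,
$$F(\xi_n^+)\cdot(\xi_n^+-\xi_n^-)<0<F(\xi_n^-)\cdot(\xi_n^+-\xi_n^-).$$
This contradicts Proposition \ref{mono}.

Hence $\KK$ is a single point of $\Omega$, and $K_n$ has bounded diameter by Proposition \ref{exposed}. By \eqref{vn} and \eqref{spike}, $v_n-w(\cdot-\xi_n)\to0$ uniformly. The pair $(v_n,0)$ solves \eqref{proj} with $\xi=\xi_n$. For large $n$, Lemma \ref{LS} therefore gives
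$$v_n=U_{\xi_n},\qquad F(\xi_n)=0 .$$

If \eqref{D} had two different solutions for a sequence $\ve_n\to0$, both would be of this form along a subsequence. By Proposition \ref{mono}, $F$ has at most one zero, so they would coincide. This completes the proof.
\end{proof}

\end{document}
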